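\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{bigcoro}{Corollary}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem*{bigrema}{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FP}{\mathbb F_p}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Kb}{{\overline K}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\RG}{R\Gamma}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}

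\title[The range of the torsion comparison theorem]{The range of the torsion comparison theorem\\ in arbitrary ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a $p$-adic field of absolute ramification index $e$. For a smooth proper scheme over $\OO_K$, the de Rham cohomology of the special fibre and the mod $p$ \'etale cohomology of the geometric generic fibre have the same dimension in degree $i$ when $ei<p-1$. We show that, for each $i$ and all but finitely many $p$, this condition is optimal over every field $K$: if $ei\geq p-1$, there is a smooth projective counterexample of relative dimension $i+1$.

We then show that, for every $p$ and every $K$, the condition is optimal up to one degree. It follows that, for $p$ odd, a question of Breuil on torsion crystalline cohomology has a negative answer over every ramified field.
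\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

One of the original purposes of crystalline cohomology was to account for $p$-torsion, which $\ell$-adic cohomology does not see. When a variety of characteristic $p$ lifts to characteristic zero, this torsion can be compared with the torsion in the \'etale cohomology of the lift. Over the Witt vectors, Fontaine--Messing \cite{FM} and Kato \cite{Kato} showed that the two theories agree, with torsion coefficients, in degrees less than $p-1$. The work of Breuil \cite{Br98} and Caruso \cite{Car} extended the comparison to semistable schemes and to ramified bases, in a range of degrees which shrinks as the ramification grows.

Let $k$ be a perfect field of characteristic $p$, and $K$ a totally ramified extension of $W(k)[1/p]$ of degree $e$. For $X$ smooth and proper over $\OO_K$, put
\[
\delta_i(X)=\dim_k H^i_\dR(X_k/k)-\dim_{\FP}H^i_{\text{\'et}}(X_\Kb,\FP).
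\]
Bhatt, Morrow and Scholze \cite{BMS1} proved that $\delta_i(X)\geq0$. The comparison theorem gives
\[
\delta_i(X)=0\qquad\text{if}\qquad ei<p-1.
\]
The integer $\delta_i(X)$ measures the $u$-torsion in Breuil--Kisin cohomology modulo $p$. From this point of view, the comparison was revisited by Min \cite{Min} and by Li and Liu \cite{LL1,LL2}. In the same range, Li and Liu also show that the specialization map
\[
\mathrm{sp}^{i+1}:H^{i+1}_{\text{\'et}}(X_{\overline k},\FP)\longrightarrow H^{i+1}_{\text{\'et}}(X_\Kb,\FP)
\]
is injective. Outside this range, upper bounds for the torsion are given in \cite{LL2,GL}.

Much less is known about the necessity of the condition $ei<p-1$. As far as we know, the examples at the edge of the range all have $i=1$, and so require $e\geq p-1$. They go back to Raynaud's study of the Picard scheme \cite{Ray} and to \cite[\S2.1]{BMS1}. Li and Liu generalized the latter construction to show that their bound is sharp for $i=1$ and $e=p-1$, and they point out in the introduction of \cite{LL1} that the case $ei>p-1$ is not understood. These examples come from a morphism of finite flat group schemes which is an isomorphism on the generic fibre and zero on the special fibre. There is no such morphism when $e<p-1$. We study here the question for an arbitrary $e$, and in particular we do not assume that $e$ divides $p-1$.

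Our first result is the following (see Theorem \ref{main1}).

\begin{thmA}
For every $i\geq1$ there is a constant $p_0(i)$ such that, for every prime $p\geq p_0(i)$ and every field $K$ as above, the following are equivalent.
\begin{enumerate}
\item $ei<p-1$.
\item $\delta_i(X)=0$ for every smooth projective $\OO_K$-scheme $X$.
\item $\mathrm{sp}^{i+1}$ is injective for every smooth projective $\OO_K$-scheme $X$.
\end{enumerate}
When $ei\geq p-1$, both (2) and (3) fail for a scheme of relative dimension $i+1$.
\end{thmA}

The implications from (1) to (2) and (3) are the results recalled above. For the converse, write $p-1=s_1+\dots+s_m$ with $1\leq s_j\leq e$ and $m=\lceil (p-1)/e\rceil$. For each $j$, an Oort--Tate group gives a point of order $p$ which reduces to zero, and on which tame inertia acts by $a\mapsto a^{s_j}$. When $m\geq2$ none of these points is rational, but their tensor product is invariant. Taking a norm turns this tensor into a Chern class. We deduce that a certain nonzero class of degree $m+1$, coming from the special fibre, is supported on a divisor in the generic fibre. We kill it by resolving this divisor and extracting $p$-th roots.

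The constant $p_0(i)$ comes from the resolution: we need a resolution of one resultant hypersurface over $\QQ$, depending only on $i$, to have good reduction at $p$. A second construction avoids resolution and loses one degree (see Theorem \ref{main2}).

\begin{thmB}
Let $p$ and $K$ be arbitrary. If $e(i-1)\geq p-1$, there is a smooth projective $\OO_K$-scheme $X$ with $\delta_i(X)>0$.
\end{thmB}

\begin{bigrema}
The first degree in which the comparison fails over $K$ is therefore always $m$ or $m+1$, and it is $m$ if $p\geq p_0(m)$. We give no estimate for $p_0(m)$, and we do not decide between the two values when $p<p_0(m)$.
\end{bigrema}

Breuil asked \cite[Question 4.1]{Br02} whether, for $i\leq p-2$ and with no restriction on $e$, the torsion crystalline cohomology $H^i_{\mathrm{crys}}(X_n/S_n)$ is a Breuil module which recovers $H^i_{\text{\'et}}(X_\Kb,\ZZ/p^n)$. This is true for $e=1$, and the example of Li and Liu shows that it can fail for $e=p-1$. We obtain the answer over each field (see Corollary \ref{breuil}).

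\begin{bigcoro}
Let $p$ be odd. Breuil's question has a positive answer for all smooth proper $\OO_K$-schemes if and only if $e=1$.
\end{bigcoro}

The article is organized as follows. In the first section we give two criteria for $\delta_i$ to be positive, and we construct the Chern classes. In the second we show how to kill a class on the generic fibre while preserving the coherent cohomology of the special fibre. The two theorems are proved in the third section.

\section{Torsion and Chern classes}

All constructions take place over the strict henselization $R$ of $\OO_K$. A smooth projective $R$-scheme descends to a finite \'etale $\OO_K$-algebra. It can then be regarded as a smooth projective $\OO_K$-scheme, not necessarily geometrically connected, whose base change to $R$ contains the original scheme as an open and closed part. So it is enough to find our examples over $R$.

From now on, $K$ is the fraction field of $R$, $k$ its algebraically closed residue field and $\pi$ a uniformizer. Dimensions and tangent bundles of $R$-schemes are relative to $R$. Cohomology with no coefficients indicated is \'etale cohomology with coefficients in $\FP$. A section of a line bundle is called general if its reduction is general. An \emph{SNC divisor} is a divisor $\sum D_j$ with simple normal crossings relative to $R$.

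\subsection{Breuil--Kisin cohomology}

Let $X$ be smooth and proper over $R$. Let $M^i(X)$ be the $i$-th cohomology group of the derived reduction modulo $p$ of the Breuil--Kisin cohomology complex of the $p$-adic completion of $X$. By \cite[Theorem 1.2]{BMS2} and \cite[Theorem 1.8]{BS}, it is a finitely generated $k[[u]]$-module, and there are a functorial isomorphism and a functorial exact sequence
\begin{gather}
M^i(X)\otimes_{k[[u]]}C^\flat\simeq H^i(X_\Kb)\otimes_{\FP}C^\flat,\label{et}\\
0\longrightarrow M^i(X)/u\longrightarrow H^i_\dR(X_k)\longrightarrow M^{i+1}(X)[u]\longrightarrow0.\label{dr}
\end{gather}
Here $C^\flat\supset k[[u]]$ is the tilt of the completion of $\Kb$, and we omit a Frobenius twist in \eqref{dr}. It follows that
\begin{equation}\label{delta}
\delta_i(X)=\dim_k M^i(X)[u]+\dim_k M^{i+1}(X)[u].
\end{equation}

By proper base change, $H^i(X)=H^i(X_k)$, and $\mathrm{sp}^i$ is the restriction to $X_\Kb$. The natural map $H^i(X_k)\to H^i(X_k,\OO)$ is injective, by the Artin--Schreier sequence, because $k$ is algebraically closed. The relation between specialization and $u$-torsion in the next lemma is due to Li and Liu \cite{LL2}.

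\begin{lemm}\label{crit}
One has $\delta_i(X)>0$ in each of the following cases.
\begin{enumerate}
\item The map $\mathrm{sp}^{i+1}$ is not injective.
\item There is a morphism $f:X\to W$ of smooth proper $R$-schemes such that $f^*$ is injective on $H^{i+1}_\dR(W_k)$ but not on $H^{i+1}(W_\Kb)$.
\end{enumerate}
\end{lemm}

\begin{proof}
By \eqref{delta}, it suffices to show that $M^{i+1}(X)$ has torsion.

(1) The Breuil--Kisin complex modulo $p$ is the cohomology of a sheaf of $\FP$-algebras on the \'etale site of $X_k$. The unit gives a map $H^{i+1}(X_k)\to M^{i+1}(X)$, compatible with \eqref{et} and \eqref{dr}. Let $c\neq0$ be in the kernel of $\mathrm{sp}^{i+1}$. Its image in $M^{i+1}(X)$ is torsion by \eqref{et}. This image is nonzero, since $c$ is nonzero in $H^{i+1}(X_k,\OO)$.

(2) By \eqref{et}, the kernel of $M^{i+1}(W)\to M^{i+1}(X)$ is nonzero. If $M^{i+1}(X)$ were torsion free, this kernel would be saturated. By Nakayama's lemma it would contain an element outside $uM^{i+1}(W)$. By \eqref{dr}, this contradicts the injectivity on de Rham cohomology.
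\end{proof}

\subsection{Points of order $p$}

Let $R'=R[\varpi]/(\varpi^{p-1}-\pi)$. Fix an embedding $\sigma_1:R'\to\Kb$ over $R$. For $a\in\FP^\times$, let $\sigma_a$ be the embedding with $\sigma_a(\varpi)=[a]\sigma_1(\varpi)$, where $[a]$ is the Teichm\"uller lift. A subscript $a$ denotes base change along $\sigma_a$.

The ring $R'$ contains a primitive $p$-th root of unity $\zeta$, and $\zeta-1$ is $\varpi^e$ times a unit. Hence $\zeta_a=\zeta_1^{a^e}$. We use $\zeta_1$ to trivialize Tate twists over $\Kb$. Write $G=\ZZ/p$.

\begin{lemm}\label{point}
Let $1\leq s\leq e$. There are a projective abelian scheme $A$ over $R$, a finite flat subgroup $H\subset A$ of order $p$, and a nonzero point $t\in H(R')$ reducing to $0$, such that $t_a=a^st_1$ for all $a$.
\end{lemm}

\begin{proof}
Since $\pi^s$ divides $p$, the scheme $H=\Spec R[w]/(w^p-\pi^sw)$ has a group structure with origin $w=0$, for which multiplication by $a$ sends $w$ to $[a]w$ \cite{OT}. Let $t$ be the point $w=\varpi^s$. By a theorem of Raynaud \cite[Th\'eor\`eme 3.1.1]{BBM}, a finite flat commutative group scheme over a local ring embeds in a projective abelian scheme.
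\end{proof}

We fix a Godeaux--Serre surface, that is, a smooth projective surface $T$ over $R$ with a $G$-torsor $\widetilde T\to T$ whose total space is a complete intersection (\cite{Ser}, \cite[4.2.3]{Ray}). Let $x\in H^2(T)$ be the Bockstein of the class of this torsor. Since $H^1(\widetilde T_\Kb)=0$, the map $H^2(G,\FP)\to H^2(T_\Kb)$ is injective. Thus $x$ is nonzero on $T_\Kb$. The character $1\mapsto\zeta^{\pm1}$ of $G$, with the appropriate sign, defines a line bundle $\mathcal L$ on $T_{R'}$ such that
\begin{equation}\label{surface}
\mathcal L|_{T_k}\simeq\OO,\qquad c_1(\mathcal L_a)=a^ex.
\end{equation}

We need an analogue in degree one. Fix an elliptic curve $E$ over $R$ with ordinary reduction. Let $\widetilde E\to E$ be the $G$-torsor dual to $E\to E/\mu_p$, and let $\xi\in H^1(E)$ be its class. It is nonzero on $E_\Kb$.

\begin{prop}\label{threefold}
Suppose $p$ odd, and let $1\leq s\leq e$. There are a smooth projective threefold $Y$ over $R$, a morphism $Y\to E$, two sections $\iota,o:E_{R'}\to Y_{R'}$ which agree on the special fibre, and a class $y\in H^1(Y_\Kb)$, such that
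\[
\iota_a^*y=a^s\xi,\qquad o_a^*y=0\qquad\text{for all }a\in\FP^\times.
\]
\end{prop}

\begin{proof}
Take $A,H,t$ as in Lemma \ref{point}. Let $A_0$ be the kernel of the sum $A^p\to A$, and let the generator $\gamma$ of $G$ act on it by cyclic permutation. The kernel of $\gamma-1$ on $A_0$ is $A[p]$, embedded diagonally. In particular $\gamma-1$ is an isogeny.

The quotient $J=(A_0\times\widetilde E)/G$ is smooth and projective over $R$, of dimension at least $3$. It maps to $E$ and contains $H\times E$. The isogeny $\gamma-1$ induces a map $J\to J$ which is a torsor under $A[p]$. For $t'\in A[p](\Kb)$, the restriction of this torsor to $\{t'\}\times E_\Kb$ is
\[
\bigl(\{v\in A_0(\Kb):\gamma v=v+t'\}\times\widetilde E_\Kb\bigr)/G.
\]
Up to a sign independent of $t'$, its class is $\xi\otimes t'$. Pushing out by a suitable linear form $A[p](\Kb)\to\FP$, we get a class $y\in H^1(J_\Kb)$ whose restriction to $\{bt_1\}\times E_\Kb$ is $b\xi$, for all $b\in\FP$. Let $\iota$ and $o$ be the sections given by $t$ and $0$.

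It remains to lower the dimension. The scheme $(H\times E)_k$ has dimension $1$, and its tangent spaces have dimension at most $2$. In a smooth variety of dimension at least $4$, a general hypersurface section of large degree containing it is therefore smooth \cite{AK}. As $H\times E$ is flat, such a section lifts to one containing $H\times E$. Repeating this gives a threefold $Y\subset J$.
\end{proof}

\subsection{Norms}

The next statement packages a sum of conjugate cycles into a vector bundle over $R$. It is modelled on the computation of the Chern classes of rational representations of cyclic groups (see \cite{Gro}).

\begin{prop}\label{norm}
Let $S$ be smooth and projective over $R$ of dimension $\nu$, let $1\leq d\leq p$, and let $\kappa\in K_0(S_{R'})$. Suppose that each $\kappa_a$ lies in the $d$-th step of the filtration of $K_0(S_\Kb)$ by codimension of support. Suppose that it is represented, modulo the next step, by a cycle of class $z_a\in H^{2d}(S_\Kb)$.

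Then there is a vector bundle $V$ of rank $\nu$ on $S$ with the following properties, where $q:\PP(V)\to S$ is the projection and $h=c_1(\OO(1))$.
\begin{enumerate}
\item On $S_\Kb$ one has $q_*(h^{\nu-1+d})=\lambda\sum_az_a$, with $\lambda\in\FP^\times$.
\item If $\kappa$ restricts to $0$ in $K_0(S_k)$, then $h^\nu=0$ in $H^*_\dR(\PP(V)_k)$.
\end{enumerate}
\end{prop}

\begin{proof}
Write the direct image of $\kappa$ in $K_0(S)$ as $[V_1]-[V_0]$. It restricts to $\sum_a\kappa_a$ on $S_\Kb$, and to $(p-1)\kappa|_{S_k}$ on $S_k$. If $p^n>\nu$, then $c(V_0)^{p^n}=1$ in both cohomology theories. So $V_1\oplus V_0^{\oplus(p^n-1)}$ has the same Chern classes as $[V_1]-[V_0]$.

These classes do not change if we twist by the $p$-th power of a line bundle, add trivial summands, or divide by a nowhere vanishing section. A globally generated bundle of rank greater than $\nu$ has such a section. We obtain in this way a bundle $V$ of rank $\nu$ with the same Chern classes.

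By \cite[\S15.3]{Ful}, on $S_\Kb$ we have
\[
c_j(V)=0\quad(0<j<d),\qquad c_d(V)=\pm(d-1)!\sum_az_a.
\]
The Segre class $q_*(h^{\nu-1+d})$ is then $\pm c_d(V)$, which gives (1). Under the assumption of (2), the de Rham Chern classes of $V_k$ vanish in positive degree, and so $h^\nu=0$.
\end{proof}

\section{Killing classes on the generic fibre}

\subsection{Local models}

For $\ell\geq1$, let $F_\ell$ be the affine space over $\ZZ$ of $(\ell+1)$-tuples of forms of degree $\ell$ on $\PP^\ell$. Let $\Delta_\ell\subset F_\ell$ be the resultant hypersurface, formed by the tuples with a common zero.

\begin{defi}
Let $g:\Sigma\to\Omega$ be a finite morphism of smooth equidimensional $R$-schemes, with $\dim\Sigma=\dim\Omega-1$. We say that $g$ is \emph{$\ell$-stable} if, for every $z\in\Omega(k)$, the fibre $\Sigma_z$ has length at most $\ell$ and the natural map
\[
T_z\Omega\longrightarrow H^0\bigl(\Sigma_z,\coker(T_\Sigma\to g^*T_\Omega)|_{\Sigma_z}\bigr)
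\]
is surjective.
\end{defi}

This is Mather's condition of infinitesimal stability. The following lemma is a version over $R$ of his principle that a stable map is determined by its fibres \cite{Mat}.

\begin{lemm}\label{model}
Let $g$ be $\ell$-stable and $z\in\Omega(k)$. There are smooth morphisms $\Omega\leftarrow\Omega'\to F_{\ell,R}$ such that $z$ is in the image of $\Omega'$, and such that $g(\Sigma)$ and $\Delta_\ell$ have the same inverse image in $\Omega'$.
\end{lemm}

\begin{proof}
After shrinking $\Omega$, the module $g_*\OO_\Sigma$ is generated by elements $f_1,\dots,f_\ell$. Put $\Omega_1=\Omega\times\mathrm{GL}_\ell$, $\Sigma_1=\Sigma\times\mathrm{GL}_\ell$ and $z_1=(z,1)$. The functions $x_i=\sum_j\lambda_{ij}f_j$, where $(\lambda_{ij})\in\mathrm{GL}_\ell$, define a closed immersion of $\Sigma_1$ in $\Omega_1\times\PP^\ell$. It is regular of codimension $\ell+1$. Let $I$ be its ideal and $\mathcal N$ its normal bundle. We claim that
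\begin{equation}\label{normal}
T_{z_1}\Omega_1\longrightarrow H^0(\Sigma_z,\mathcal N|_{\Sigma_z})
\end{equation}
is surjective. The vector $\partial/\partial\lambda_{ij}$ maps to the class of $-f_j\,\partial/\partial x_i$, so the image contains the submodule generated by the $\partial/\partial x_i$. The quotient by this submodule is $\coker(T_\Sigma\to g^*T_\Omega)|_{\Sigma_z}$, and the claim follows from stability.

The $\OO_{\Omega_1}$-module $\OO_{\Sigma_1}$ is finite and Cohen--Macaulay of codimension one. It has Tor-dimension at most one, so $I$ is flat over $\Omega_1$. The restriction $\overline I$ of $I$ to the fibre $\PP^\ell_k$ over $z_1$ is an extension of the ideal $I_z$ of $\Sigma_z$ by a sheaf of finite length. Since $\Sigma_z$ has length at most $\ell$, the sheaf $I_z(\ell)$ is globally generated and has no higher cohomology. The same then holds for $\overline I(\ell)$, and $H^0(\overline I(\ell))\to H^0(I_z(\ell))$ is surjective. Near $z_1$, the direct image $\mathcal V$ of $I(\ell)$ is thus a vector bundle, with fibre $H^0(\overline I(\ell))$ at $z_1$.

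Let $\Omega'$ be the open subset of the total space of $\mathcal V^{\ell+1}$ formed by the tuples which generate $I(\ell)$. It has a point $z'$ over $z_1$. Indeed, $\ell+1$ general sections of $\overline I(\ell)$ generate it at the finitely many points of $\Sigma_z$, and have no common zero elsewhere. There is a tautological morphism $\varphi:\Omega'\to F_{\ell,R}$, and $\varphi^{-1}(\Delta_\ell)$ is the inverse image of $g(\Sigma)$.

The chosen equations identify $\mathcal N|_{\Sigma_z}$ with $\OO_{\Sigma_z}(\ell)^{\ell+1}$. Under this identification, $d\varphi_{z'}$ followed by restriction to $\Sigma_z$ is the map \eqref{normal}, composed with $T_{z'}\Omega'\to T_{z_1}\Omega_1$. It is therefore surjective. The kernel of the restriction is $H^0(I_z(\ell))^{\ell+1}$, which is the image of the tangent space to the fibre of $\Omega'\to\Omega_1$. Hence $d\varphi_{z'}$ is surjective, and we replace $\Omega'$ by the smooth locus of $\varphi$.
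\end{proof}

\subsection{Resolution}

We use Hironaka's theorem in its functorial form \cite[Theorem 3.35]{Kol}. To a generically nonzero ideal on a smooth variety of characteristic zero, it attaches a sequence of blow-ups with smooth centres. The sequence is an isomorphism outside the zero locus, and it transforms this locus into a divisor with simple normal crossings. Up to empty blow-ups, it commutes with smooth morphisms and with extensions of the base field.

\begin{prop}\label{resol}
For every $\ell$ there is a constant $p_1(\ell)$ with the following property. Suppose $p\geq p_1(\ell)$. Let $B$ be a connected smooth closed subscheme of a projective space over $R$, let $1\leq r\leq\dim B$, and let $\Omega\subset B$ be an open subset such that $B_k\setminus\Omega_k$ has codimension greater than $r$. Let $g:\Sigma\to\Omega$ be $\ell$-stable.

Then a general linear section $W_0$ of $B$ of dimension $r$ is contained in $\Omega$. Moreover, there are a smooth projective $R$-scheme $W$, a morphism $W\to W_0$ which is birational on special fibres, and an SNC divisor $D\subset W$, such that $D_K$ is the inverse image of $g(\Sigma)_K$.
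\end{prop}

\begin{proof}
\emph{The constant.} Let $\rho:\widetilde F\to F_{\ell,\QQ}$ be the functorial resolution of the reduced ideal of $\Delta_\ell$. A \emph{stratum} will mean either $\widetilde F$ or an intersection of components of $\rho^{-1}(\Delta_\ell)$. For a stratum $Q$, consider the pairs $(b,\eta)$, where $b\in Q$ and $\eta$ is a cotangent vector at $\rho(b)$ such that $\rho^*\eta$ vanishes on $T_bQ$. Their image is a closed cone $C_Q$ in the cotangent bundle of $F_{\ell,\QQ}$. The Liouville form pulls back to zero on the variety of pairs. By generic smoothness, $C_Q$ is isotropic, so that
\begin{equation}\label{cone}
\dim C_Q\leq\dim F_{\ell,\QQ}.
\end{equation}
After inverting finitely many primes, the sequence of blow-ups extends over $\ZZ$ with smooth centres, the divisor is SNC, and \eqref{cone} holds in every fibre. Take $p_1(\ell)$ larger than these primes.

\emph{Resolution of $\Omega$.} After shrinking $\Omega$ around its special fibre, we may assume that it is covered by schemes $\Omega'$ as in Lemma \ref{model}. Consider the functorial resolution of the reduced ideal of $g(\Sigma)_K$ in $\Omega_K$. Blow up successively the closures over $R$ of its centres. This gives a projective morphism $\widetilde\Omega\to\Omega$. Let $\widetilde D$ be the closure of the reduced inverse image of $g(\Sigma)_K$.

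The resolution is functorial, and closures and blow-ups commute with flat base change. So the pull-back of $(\widetilde\Omega,\widetilde D)$ to each $\Omega'$ is also the pull-back of the resolution of $(F_\ell,\Delta_\ell)$. It follows that $\widetilde\Omega$ is smooth over $R$, and that $\widetilde D$ has relative normal crossings. The components of $\widetilde D_K$ are smooth, and two branches of a relative normal crossings divisor which meet also meet in the generic fibre. Hence $\widetilde D$ is SNC.

The formation of the cones $C_Q$ commutes with smooth base change. Therefore the cones attached to the strata of $\widetilde\Omega_k$ have dimension at most $n=\dim B$.

\emph{The linear section.} Let $W_0$ be cut out by $n-r$ general linear forms. Its special fibre is smooth, irreducible and contained in $\Omega_k$, so $W_0\subset\Omega$. Fix a nonzero cotangent vector $\eta$ at a point $b\in\Omega(k)$. For the forms to vanish at $b$ is a condition of codimension $n-r$. For $\eta$ to lie in the span of their differentials is a further condition of codimension $r$. As the projectivized cones have dimension at most $n-1$, no nonzero conormal vector of $W_{0,k}$ lies in any of them.

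Let $W$ be the inverse image of $W_0$ in $\widetilde\Omega$. We have shown that its equations have independent differentials on every stratum of $\widetilde\Omega_k$. So $W$ is smooth and $D=\widetilde D\cap W$ is SNC. The map $W\to W_0$ is an open immersion outside $D$, hence birational on special fibres.
\end{proof}

To apply this, we need a bound on lengths which does not depend on $p$. It is an effective form of Tougeron's theorem that finiteness holds outside a set of infinite codimension \cite{Tou}.

\begin{lemm}\label{jets}
Let $n\geq1$, and put $\ell_0=0$ and $\ell_{j+1}=(\ell_j+1)^n$. For a tuple $f=(f_0,\dots,f_n)$ in $k[[x_1,\dots,x_n]]$, the condition $\dim_k k[[x]]/(f)>\ell_j$ depends only on the $\ell_j$-jet of $f$. It defines a closed set of jets of codimension at least $n+1+j$.
\end{lemm}

\begin{proof}
By Nakayama's lemma, the condition does not change if one adds $(x_1,\dots,x_n)^{\ell_j+1}$ to the ideal. This gives the first assertion and closedness. The codimension is $n+1$ for $j=0$.

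Given polynomials $f_i$ of degree at most $\ell_j$, replace $f_i$ by $f_i+x_i^{\ell_j+1}$ for $1\leq i\leq n$. The quotient then has dimension at most $\ell_{j+1}$. So the set attached to $j+1$ lies in the inverse image of the set attached to $j$, and contains none of its irreducible components. The bound follows by induction.
\end{proof}

\begin{prop}\label{support}
Let $n,r\geq1$, put $\ell=r\ell_r$, and suppose $p\geq p_1(\ell)$. Let $\psi:P\to Z$ be a smooth morphism of relative dimension $n$ between connected smooth projective $R$-schemes, with $\dim Z=r$. Let $L$ be a line bundle on $P$, let $\theta\in H^*(P_\Kb)$, and put
\[
c=\psi_*\bigl(\theta\cdot c_1(L)^{n+1}\bigr)\in H^*(Z_\Kb).
\]
Then there are a smooth projective $R$-scheme $W$, a morphism $W\to Z$ which is birational on special fibres, an SNC divisor $D$ and a line bundle $N$ on $W$, such that the image of $c$ in $H^*((W\setminus D)_\Kb)$ is a multiple of $c_1(N)$.
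\end{prop}

\begin{proof}
We may twist $L$ by the $p$-th power of a sufficiently ample bundle. We can thus assume that $L$ is very ample, and that $H^0(P,L)$ surjects onto the sections of $L$ on every subscheme of $P_k$ of length at most $\ell+1$, and onto the $\ell_r$-jets at every point of $P_k$.

Let $\mathbf P$ be the projective space of lines in $H^0(P,L)^{n+1}$, and $B=Z\times\mathbf P$. Let $\Sigma\subset P\times\mathbf P$ be the zero scheme of the tautological section of $(L\boxtimes\OO(1))^{\oplus(n+1)}$. It is a projective bundle over $P$, so it is smooth, of dimension $\dim B-1$. Let $g:\Sigma\to B$ be the projection. Let $\Omega\subset B$ be the open subset over which the fibres of $g$ are finite of length at most $\ell$.

Fix $z\in Z(k)$. The tuples with $r+1$ distinct zeros on $P_z$ have codimension at least $r+1$. By Lemma \ref{jets}, so do the tuples with a zero on $P_z$ whose local ring has length greater than $\ell_r$, possibly infinite. Hence $B_k\setminus\Omega_k$ has codimension greater than $r$.

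The sheaf $\coker(T_\Sigma\to g^*T_B)$ is a quotient of the normal bundle of $\Sigma$ in $P\times\mathbf P$. On a fibre of length at most $\ell$, the tangent space of $\mathbf P$ surjects onto the sections of this normal bundle. So $g$ is $\ell$-stable over $\Omega$.

Apply Proposition \ref{resol} to a Segre embedding of $B$ which is linear on $\mathbf P$. The general fibre of $W_{0,k}\to Z_k$ is a reduced point, so $W_k\to Z_k$ is birational. Let $N$ be the pull-back of $\OO_{\mathbf P}(1)$. On $(P\times_Z(W\setminus D))_\Kb$ the tautological section does not vanish, and therefore $(c_1(L)+c_1(N))^{n+1}=0$. Multiply by $\theta$ and push forward to $(W\setminus D)_\Kb$.
\end{proof}

\subsection{Roots}

The covers of Bloch--Gieseker \cite{BG} and Kawamata \cite{Kaw} extract roots of line bundles and of divisors. In degree $p$ their special fibres are in general singular. We make them smooth by twisting with a $\mu_p$-torsor over an elliptic curve.

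\begin{lemm}\label{roots}
Let $W$ be smooth and projective over $R$, with an SNC divisor $D=\sum D_j$ and a line bundle $N$. There is a morphism $f:W'\to W$, with $W'$ smooth and projective over $R$, such that:
\begin{enumerate}
\item $H^*(W_k,\OO)\to H^*(W'_k,\OO)$ is injective;
\item $f^*N$ is a $p$-th power;
\item $f^*D_j=pD'_j$, where $\sum D'_j$ is SNC.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $E'=E/\mu_p$. The torsor $E\to E'$ corresponds to a line bundle $\tau$ on $E'$ with a trivialization of $\tau^p$. Locally it is given by an equation $v^p=\varepsilon$, with $\varepsilon$ a unit. Since $E_k$ is smooth, $d\varepsilon$ does not vanish on the special fibre.

We first make a line bundle $N$ into a $p$-th power. We may assume it very ample. Let $n=\dim W$, and choose general sections $s_0,\dots,s_n$ of $N$. They have no common zero, and their divisors form an SNC divisor together with $D$. On $W_1=W\times(E')^{n+1}$, let $\tau_0,\dots,\tau_n$ be the pull-backs of $\tau$. Raising coordinates to the $p$-th power gives a finite flat map
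\[
\PP(\tau_0\oplus\dots\oplus\tau_n)\longrightarrow W_1\times\PP^n.
\]
Let $W'$ be the inverse image of the graph of $[s_0:\dots:s_n]$. On $W'$, the bundle $N$ is the $p$-th power of $\OO(1)$. The sheaf $\OO_{W_1}$ is the sheaf of $\mu_p^{n+1}$-invariants in $\OO_{W'}$, hence a direct summand. This gives (1).

Where $s_0\neq0$, say, $W'$ has local equations
\[
v_l^p=\varepsilon_l\,s_l/(\varepsilon_0s_0),\qquad 1\leq l\leq n,
\]
with $\varepsilon_l$ a unit on the $l$-th copy of $E'$ such that $d\varepsilon_l\neq0$. Consider a point of the special fibre. The differentials of the left-hand sides vanish. If $s_l\neq0$ at the point, the $l$-th right-hand side is the only one whose differential involves $d\varepsilon_l$. If $s_l=0$, its differential is a nonzero multiple of $d(s_l/s_0)$. These differentials, together with those of the equations of the $D_j$ through the point, are independent. So $W'$ is smooth, and $D$ pulls back to an SNC divisor.

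Applying this to $N$ and to each $\OO(D_j)$, we may assume that (2) holds and that $\OO(D_j)=N_j^p$. Over $W\times E'$, extract a $p$-th root of the equation $g$ of $D_1$, viewed as a section of $(N_1\boxtimes\tau)^p$. The local equation is $v^p=\varepsilon g$. The same computation shows that this cover is smooth and satisfies (1). It also shows that $\{v=0\}$ forms an SNC divisor with the pull-backs of the other $D_j$. Repeat this for each $j$.
\end{proof}

\begin{theo}\label{kill}
In the situation of Proposition \ref{support}, there is a morphism $X\to Z$, with $X$ smooth and projective over $R$, such that $c$ vanishes on $X_\Kb$ and $H^*(Z_k,\OO)\to H^*(X_k,\OO)$ is injective.
\end{theo}

\begin{proof}
Take $W,D,N$ as in Proposition \ref{support}. The morphism $W_k\to Z_k$ is a proper birational morphism of smooth varieties, so it is injective on $H^*(\OO)$: the trace map for dualizing sheaves provides a retraction. After one application of Lemma \ref{roots}, we may assume that $c$ vanishes on $(W\setminus D)_\Kb$. Then $c$ comes from a class $\tilde c\in H^*_D(W_\Kb)$.

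Let $j$ be the inclusion of $(W\setminus D)_\Kb$ in $W_\Kb$. The local cohomology sheaves $\mathcal H^b_D(\FP)$ vanish for $b\leq1$, and equal $R^{b-1}j_*\FP$ for $b\geq2$. The stalks of the latter are spanned by products of Kummer classes of local equations of the $D_j$. For $f$ as in Lemma \ref{roots}, these equations become $p$-th powers \'etale locally. Hence $f^*$ is zero on the $E_2$ page of the spectral sequence
\[
H^a\bigl(D_\Kb,\mathcal H^b_D(\FP)\bigr)\Longrightarrow H^{a+b}_D(W_\Kb).
\]
So $f^*$ sends the $a$-th step of the filtration of the abutment into the $(a+1)$-st. In degree $i$ this filtration has at most $i$ steps, whatever $W$ is. Finitely many further applications of Lemma \ref{roots} therefore kill $\tilde c$.
\end{proof}

\section{Failure of the comparison}

In this section $m=\lceil(p-1)/e\rceil$. We put
\[
s_1=p-1-(m-1)e,\qquad s_2=\dots=s_m=e.
\]
Thus $1\leq s_j\leq e$ and $s_1+\dots+s_m=p-1$. Note that $p$ is odd if $m\geq2$.

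\subsection{Large primes}

\begin{theo}\label{main1}
For every $i\geq1$ there is a constant $p_0(i)$, with $p_0(1)=2$, having the following property. If $p\geq p_0(i)$ and $ei\geq p-1$, there is a smooth projective $R$-scheme $X$ of dimension $i+1$ for which $\mathrm{sp}^{i+1}$ is not injective. In particular $\delta_i(X)>0$.
\end{theo}

\begin{proof}
We have $m\leq i$. It suffices to find a smooth projective $X$, of any dimension, and a class $c\in H^{m+1}(X)$ which is nonzero in $H^{m+1}(X_k,\OO)$ and zero on $X_\Kb$. Indeed, the product of $c$ with $i-m$ copies of $\xi$ has the same properties on $X\times E^{i-m}$, in degree $i+1$. We can then cut down to dimension $i+1$ by general hypersurfaces of large degree. Restriction is injective on $H^{i+1}(\OO)$, by Serre duality and Serre vanishing. The last assertion is Lemma \ref{crit}(1).

Suppose first that $m=1$. We use a variant of the construction of \cite[\S2.1]{BMS1} and \cite{LL2}. For $s=p-1$, the point $t$ of Lemma \ref{point} is defined over $R$. Let $G$ act on $A$ by translation by $t$, put $X=(\widetilde T\times A)/G$, and let $c$ be the pull-back of $x\in H^2(T)$. As $X_k=T_k\times A_k$, the class $c$ is nonzero on the special fibre. On the generic fibre, the torsor $\widetilde T\times A\to X$ is pulled back from the abelian variety $A_\Kb/G$, whose Bockstein operator is zero. So $c$ vanishes on $X_\Kb$.

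Suppose now that $m\geq2$. For $1\leq j\leq m-1$, let $Y_j$ and $y_j$ be given by Proposition \ref{threefold} with $s=s_j$. Put
\[
Y=Y_1\times\dots\times Y_{m-1},\qquad Z=E^{m-1}\times T,\qquad S=Y\times Z.
\]
These have dimensions $3m-3$, $m+1$ and $\nu=4m-2$. Let $\xi_j$ be the class $\xi$ on the $j$-th copy of $E$, and put
\[
c=\xi_1\cdots\xi_{m-1}\,x\in H^{m+1}(Z),\qquad\theta=y_1\cdots y_{m-1}\in H^{m-1}(Y_\Kb).
\]
By the K\"unneth formula, $c$ is nonzero on $Z_\Kb$. It is therefore nonzero in $H^{m+1}(Z)=H^{m+1}(Z_k)$, and hence in $H^{m+1}(Z_k,\OO)$.

The sections $\iota$ of the $Y_j$ define a section $\iota:Z_{R'}\to S_{R'}$ of the projection $\mathrm{pr}:S\to Z$. Let $\kappa=\iota_*([\mathcal L]-1)$. If $p\geq3m-2$, it satisfies the hypothesis of Proposition \ref{norm}, with $d=3m-2$ and $z_a=\iota_{a*}c_1(\mathcal L_a)$. Let $V$ be the resulting bundle. The morphism $\psi:\PP(V)\to Z$ is smooth of relative dimension $n=7m-6$, and $n+1=\nu-1+d$. By Proposition \ref{threefold} and \eqref{surface},
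\begin{align*}
\psi_*(\theta\cdot h^{n+1})
&=\lambda\sum_{a\in\FP^\times}\mathrm{pr}_*(\theta\cdot z_a)
=\lambda\sum_{a\in\FP^\times}\iota_a^*\theta\cdot c_1(\mathcal L_a)\\
&=\lambda\sum_{a\in\FP^\times}a^{s_1+\dots+s_m}\,c=-\lambda c.
\end{align*}
We can apply Theorem \ref{kill} with $r=m+1$, provided $p\geq p_1(\ell)$. The integer $\ell$ depends only on $n$ and $r$, hence only on $m$. This gives the required $X$. We take for $p_0(i)$ the largest of the bounds imposed on $p$ for $2\leq m\leq i$.
\end{proof}

\begin{rema}
For $i=m$, the example also has an integral consequence. We have $\delta_j(X)=0$ for $j<m$ and $\delta_m(X)>0$. By the universal coefficient formula, the torsion of $H^{m+1}_{\mathrm{crys}}(X_k/W(k))$ needs more generators than the torsion of $H^{m+1}(X_\Kb,\ZZ_p)$.
\end{rema}

\subsection{General case}

We now make no assumption on $p$. We will find a line bundle for which the Lefschetz operator loses rank on the special fibre, and then take a $p$-th root of it. We need a way of taking roots which kills as little as possible. The following proposition approximates the gerbe of $p$-th roots by a projective scheme, following the method of Godeaux--Serre in the form used in \cite{ABM}.

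\begin{prop}\label{gerbe}
Let $W$ be connected, smooth and projective over $R$, let $L$ be a line bundle on $W$, and let $j\geq0$. There is a morphism $f:X\to W$, with $X$ smooth and projective over $R$, such that $f^*L$ is a $p$-th power and
\[
\ker\bigl(H^j_\dR(W_k)\to H^j_\dR(X_k)\bigr)=c_1(L)\cdot H^{j-2}_\dR(W_k).
\]
\end{prop}

\begin{proof}
Let $w=\dim W$, let $n$ be a large integer, and put $\Pi=W\times\PP^n\times\PP^n$. Let $q:U\to\Pi$ be the $\mathbb G_m$-torsor of isomorphisms $\OO(p,0)\simeq L\otimes\OO(0,p)$. On $U$, the bundle $L$ is a $p$-th power.

The $\mathbb G_m$-invariant part of $q_*\Omega^\bullet_{U_k}$ is a direct summand. It is an extension of $\Omega^\bullet_{\Pi_k}[-1]$ by $\Omega^\bullet_{\Pi_k}$. Up to sign, the connecting map is multiplication by $c_1(L\otimes\OO(-p,p))=c_1(L)$. By the K\"unneth formula, the kernel of $H^j_\dR(W_k)\to H^j_\dR(U_k)$ is $c_1(L)\cdot H^{j-2}_\dR(W_k)$. So it suffices to find a smooth projective $X\subset U$ with $H^j_\dR(U_k)\simeq H^j_\dR(X_k)$.

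The scheme $U$ is open in
\[
\overline U=\Proj\bigoplus_{a,b\geq0}\Sym^{pa}(\OO_W^{n+1})\otimes\Sym^{pb}(\OO_W^{n+1})\otimes L^b,
\]
where the grading is by $a+b$. Over an affine open set $W^\circ$ on which $L$ is trivial, $\overline U$ is the quotient of $W^\circ\times\PP^{2n+1}$ by $\mu_p$, which scales the last $n+1$ coordinates. There $U$ is the quotient of the complement $\widetilde U$ of the two fixed linear subspaces. In particular $\overline U\setminus U$ has dimension $n+w$.

Let $\Lambda$ be a very ample bundle on $\overline U$, obtained by twisting $\OO_{\overline U}(1)$ by a bundle from $W$. Note that $\OO_{\overline U}(1)|_U=q^*\OO(p,0)$. Let $X$ be the intersection of $n+w+1$ general members of $|\Lambda|$. It is contained in $U$, and it is smooth and projective.

In the rest of the proof we work on the special fibre. Call a complex \emph{small} if its cohomology vanishes in degrees at most $n-C$, with $C$ independent of $n$. Let $\mathcal E=q^*(\mathcal F\boxtimes\OO(-a,-b))$, where $\mathcal F$ is a vector bundle on $W$ and $a,b\geq0$. We claim:
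\begin{equation}\tag{$*$}
\text{the cone of }\RG(U,\mathcal E)\to\RG(X,\mathcal E)\text{ is small, and both terms are small if }a+b>0.
\end{equation}
This can be checked over each $W^\circ$, with $\mathcal F$ trivial. The map is then a direct summand of
\[
\RG(\widetilde U,\OO(-a-b))\longrightarrow\RG(\widetilde X,\OO(-a-b)),
\]
where $\widetilde X$ is the inverse image of $X$. In $W^\circ\times\PP^{2n+1}$, the complement of $\widetilde U$ has codimension $n+1$, and $\widetilde X$ is a complete intersection of codimension $n+w+1$. By depth and by the Koszul resolution, both complexes agree with $\RG(W^\circ\times\PP^{2n+1},\OO(-a-b))$ in degrees less than $n-w$. This proves the claim.

Let $d\leq j+1$. The bundle $\Omega^d_U$ has a finite filtration with quotients of the form $q^*(\mathcal F\boxtimes\Omega^b_{\PP^n}\boxtimes\Omega^{b'}_{\PP^n})$. By the Euler sequence, each quotient has a finite right resolution by sums of bundles $\mathcal E$ as above. Hence the cone of $\RG(U,\Omega^d_U)\to\RG(X,\Omega^d_U|_X)$ is small, and $\RG(X,\Omega^d_U\otimes\Lambda^{-t})$ is small for $t>0$.

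The conormal bundle of $X$ is a sum of copies of $\Lambda^{-1}$. So the kernel of $\Omega^d_U|_X\to\Omega^d_X$ is filtered by sums of the bundles $\Omega^{d-t}_X\otimes\Lambda^{-t}$, with $t\geq1$. By induction on $d$, the complex $\RG(X,\Omega^d_X\otimes\Lambda^{-t})$ is small for $t>0$, and the cone of $\RG(U,\Omega^d_U)\to\RG(X,\Omega^d_X)$ is small. For $n$ large this gives $H^j_\dR(U_k)\simeq H^j_\dR(X_k)$.
\end{proof}

\begin{prop}\label{lefschetz}
Suppose $m\geq2$. There are a connected smooth projective $R$-scheme $W$ of dimension $m+1$ and a line bundle $L$ on $W$ such that
\[
c_1(L)\cdot H^m_\dR(W_k)=0,\qquad c_1(L)\cdot H^m(W_\Kb)\neq0.
\]
\end{prop}

\begin{proof}
We first find $S$, $d$ and $\kappa$ as in Proposition \ref{norm}, with $\nu=m+d$ and $\kappa|_{S_k}=0$, and classes $\alpha,\beta\in H^m(S_\Kb)$, such that
\begin{equation}\label{pairing}
\sum_a\int_{S_\Kb}\alpha\,\beta\,z_a\neq0.
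\end{equation}

If $e\geq2$, let $S=Y_1\times\dots\times Y_m$, where $Y_j$ is given by Proposition \ref{threefold} with $s=s_j$. Let $\kappa$ be the external product of the classes $\iota_*[\OO]-o_*[\OO]$. Here $d=2m\leq p-1$. Choose $\xi'\in H^1(E_\Kb)$ with $\int\xi\xi'=1$, and let $\xi'_j$ be its pull-back to $Y_j$. Put $\alpha=y_1\cdots y_m$ and $\beta=\xi'_1\cdots\xi'_m$. Up to a common sign, each term of \eqref{pairing} is $a^{s_1+\dots+s_m}=1$.

If $e=1$, then $m=p-1$ is even. Let $S=T^m$, and let $\kappa$ be the external product of $m$ copies of $[\mathcal L]-1$. Here $d=m$. Choose $x'\in H^2(T_\Kb)$ with $\int xx'=1$. Let $\alpha$ be the product of the classes $x'$ on the first $m/2$ factors, and $\beta$ their product on the others. Each term of \eqref{pairing} is $a^m=1$.

In both cases, let $V$ be given by Proposition \ref{norm}, and $P=\PP(V)$. Twisting $\OO(1)$ by a $p$-th power, we get a very ample bundle $L$ on $P$ with $c_1(L)=h$ in both cohomology theories. Cut $P$ successively by general sections of large powers of $L$, with exponents congruent to $1$ modulo $p$, down to a scheme $W$ of dimension $m+1$. For large exponents, the restriction $H^m_\dR(P_k)\to H^m_\dR(W_k)$ is bijective. This is the weak Lefschetz theorem for sections of large degree, which follows from Serre vanishing, Serre duality and the conormal sequence.

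As $\dim P-m=\nu-1+d$, we have in both theories
\[
\int_W\omega\,\omega'\,c_1(L)=\int_P\omega\,\omega'\,h^{\nu-1+d}
\]
for all classes $\omega,\omega'$ of degree $m$ on $P$. On the special fibre the right-hand side is zero, since $h^\nu=0$. Poincar\'e duality then gives $c_1(L)\cdot H^m_\dR(W_k)=0$. On the generic fibre it is nonzero for $\omega=\alpha$ and $\omega'=\beta$, by \eqref{pairing} and Proposition \ref{norm}(1).
\end{proof}

\begin{theo}\label{main2}
For every $i\geq m+1$, there is a smooth projective $R$-scheme $X$ with $\delta_i(X)>0$.
\end{theo}

\begin{proof}
By the K\"unneth formula, $\delta_{i+1}(X\times E)\geq2\delta_i(X)$. So if $m=1$ the result follows from Theorem \ref{main1}, and if $m\geq2$ we may assume $i=m+1$.

Take $W$ and $L$ as in Proposition \ref{lefschetz}, and $f:X\to W$ as in Proposition \ref{gerbe} with $j=m+2$. Then $f^*$ is injective on $H^{m+2}_\dR(W_k)$. Since $f^*L$ is a $p$-th power, $f^*$ kills the nonzero subspace $c_1(L)\cdot H^m(W_\Kb)$ of $H^{m+2}(W_\Kb)$. We conclude by Lemma \ref{crit}(2).
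\end{proof}

We return to the notation of the introduction. Let $S$ now denote Breuil's divided power ring attached to $\OO_K$, and let a subscript $n$ denote reduction modulo $p^n$.

\begin{coro}\label{breuil}
Suppose that $p$ is odd and $e\geq2$. There are a smooth projective $\OO_K$-scheme $X$ and an integer $i\leq p-2$ such that $H^i_{\mathrm{crys}}(X_1/S_1)$ is not a Breuil module.
\end{coro}

\begin{proof}
For $i\leq p-2$, Li and Liu show that $H^i_{\mathrm{crys}}(X_1/S_1)$ is a Breuil module if and only if $M^i(X)$ and $M^{i+1}(X)$ have no $u$-torsion \cite[Theorem 7.22]{LL1}. By \eqref{delta}, this means $\delta_i(X)=0$. If $p=3$, then $m=1$, and we apply Theorem \ref{main1} with $i=1$. If $p\geq5$, then $m+1\leq(p+1)/2\leq p-2$, and we apply Theorem \ref{main2} with $i=m+1$.
\end{proof}

For $e=1$, all the degrees $i\leq p-2$ lie in the range of the comparison theorem. This completes the proof of the corollary stated in the introduction.

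\end{document}
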